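# The $U_q(\widehat{sl(n)})$ chain at large anisotropy: free fermions for every $n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the large anisotropy limit of the $n$-state chain associated with the fundamental representation of $U_q(\widehat{sl(n)})$, for every $n$ and every length $N\ge4$. The space of states splits into exponentially many sectors, and an explicit coding turns each of them into a chain of spinless free fermions. This gives all $n^N$ eigenvalues of the original hamiltonian as sums of cosines of rational multiples of $\pi$, plus an explicit diagonal term, with an error $O(N/\sinh\gamma)$ where $q=e^{-\gamma}$. Neither nested Bethe equations nor a string hypothesis are needed. We also obtain the exact free energy of the limit, and we embed it in a family of integrable $n$-state chains with four-site interaction. The known solution of the folded XXZ chain is the case $n=2$.

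## 1. Introduction

The XXZ chain is the first member of a series of integrable chains with $n$ states per site. Their $R$-matrix goes back to Perk and Schultz [1], it intertwines fundamental representations of $U_q(\widehat{sl(n)})$ [2], and their transfer matrix can be treated by the nested Bethe ansatz [3]. Abad and Ríos [4] wrote the hamiltonian in a cyclically symmetric form, carried out the nested ansatz for $n=3$, and gave the energy for any $n$ as a sum over the Bethe roots of the first level.

That solution is implicit, since these roots are coupled to $n-2$ further sets of unknowns. Polynomial reformulations, such as the recent one in [5], also leave a nonlinear system to be solved. At $q=0$, Kuniba and Nakanishi [6] reduced the equations for generic string solutions to linear ones and obtained a formal count of the states.

For $n=2$ much more is known at large anisotropy. The limit is the folded XXZ chain, whose sectors, spectrum and thermodynamics have been found exactly [7–10]. Its moves are those of the diffusing dimers of Menon, Barma and Dhar [11], and it belongs to the integrable family of hard rod deformed XXZ chains [12,13]. Other representations of the same algebraic structure were recently found in [14]. The reduction of each sector to a shorter spin $1/2$ chain is an idea that we take from these works.

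For $n\ge3$ we know of no corresponding solution. The closest result is combinatorial. On permutations, the moves of the limiting model are a class of Knuth moves, and Drucker et al. [15] proved that these preserve the soliton shape of the box-ball system.

Here we solve the limit for all $n$, on a ring and on a segment. We obtain:

* the structure of every sector, with a complete set of eigenvectors and eigenvalues, eqs. (4.6)–(4.9);
* from this, every eigenvalue of the hamiltonian of [4], with an error per site that tends to zero uniformly in $N$ as $\gamma\to\infty$, eq. (4.10);
* a three-parameter family of integrable $n$-state chains whose Bethe ansatz has a single level, eqs. (5.1)–(5.2);
* the multiplicities on the segment, and the free energy of the limit at all temperatures, eqs. (6.1) and (6.5).

The paper is arranged as follows. Section 2 derives the limit with its error bound and defines the coding. Section 3 shows how the coding works for $n=2$ and $n=3$, and section 4 gives the proof for any $n$. The integrable family is described in section 5. The counting of sectors and the free energy are in section 6.

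## 2. Formulation

The basis states are words $w=w_1\dots w_N$ in the colours $1,\dots,n$, with $n\ge2$ and $N\ge4$. Bond $r$ joins the sites $r$ and $r+1$. The hamiltonian is $H=\sum_r h_{r,r+1}$, with the density given in eq. (2.30) of [4],

$$
h=\sum_{i\ne j}e_{ij}\otimes e_{ji}+\frac{n-1}{n}\cosh\gamma\sum_i e_{ii}\otimes e_{ii}
+\sum_{i\ne j}\Big[\Big(\frac{2(j-i)}{n}-\operatorname{sign}(j-i)\Big)\sinh\gamma-\frac{\cosh\gamma}{n}\Big]e_{ii}\otimes e_{jj}.
\tag{2.1}
$$

The transfer matrix generates the ring, with $N_b=N$ bonds. We also treat the segment, with $N_b=N-1$ bonds. Reversing the order of the colours changes the sign of $\gamma$, so we take $\gamma>0$.

To each bond we attach the *digit*

$$
d_r=w_r-w_{r+1}\ \mathrm{mod}\ n,\qquad 0\le d_r\le n-1,\qquad\text{and we put}\quad D=\sum_r d_r .
\tag{2.2}
$$

On the ring, $D/n$ is the number of ascents $w_r<w_{r+1}$. If $i\neq j$ and $d=i-j \bmod n$, the coefficient of $\sinh\gamma$ in (2.1) equals $1-2d/n$. Therefore

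$$
H=P-\frac{2\sinh\gamma}{n}\,D+e^{-\gamma}N_0+cN_b,\qquad c=\sinh\gamma-\frac{\cosh\gamma}{n},
\tag{2.3}
$$

where $P$ is the sum of the exchanges of unequal neighbouring colours and $N_0$ counts the zero digits.

A site with two bonds receives the *sign* $+$ if $d_{r-1}+d_r\ge n$, and the sign $-$ otherwise. An exchange across a bond with digit $\beta\ne0$ acts on three consecutive digits as

$$
(\alpha,\beta,\delta)\to(\alpha+\beta \bmod n,\ n-\beta,\ \beta+\delta \bmod n).
\tag{2.4}
$$

It changes $D$ by $n$, $0$ or $-n$, according to whether none, one or both of the exchanged sites have the sign $+$. At an end bond of the segment it changes $D$ by $n-\beta$ or $-\beta$, which is never zero.

We call *wall* a bond whose two sites have opposite signs. Its digit is necessarily nonzero. The exchanges that conserve $D$ are exactly those across walls, and we call them *moves*. A *forward* move is

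$$
(\alpha,\beta,\delta)\to(\alpha',\beta',\delta')=(\alpha+\beta-n,\ n-\beta,\ \beta+\delta),\qquad \alpha+\beta\ge n>\beta+\delta .
\tag{2.5}
$$

It changes the signs $+-$ at the wall into $-+$. The moves at walls $-+$ are the inverses of the forward moves. Let $K$ be the sum of all moves. It is a hamiltonian with four-site interaction, and it commutes with $D$. A *sector* is a class of words connected by moves.

We now show that $K$ governs the whole spectrum at large $\gamma$, by a Schrieffer–Wolff rotation [16]. Put $J=2\sinh\gamma$, $H_0=-JD/n$ and $V=P-K$. Define a real antisymmetric operator $G$, with the same nonzero entries as $V$, by

$$
\langle w'|G|w\rangle=\frac{\langle w'|V|w\rangle}{\langle w'|H_0|w'\rangle-\langle w|H_0|w\rangle}.
$$

Then $[G,H_0]=-V$. Differentiating $e^{sG}(H_0+K+sV)e^{-sG}$ with respect to $s$ gives

$$
e^{G}(H_0+P)e^{-G}=H_0+K+\int_0^1e^{sG}\,[G,K+sV]\,e^{-sG}\,ds .
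\tag{2.6}
$$

Both $G$ and $K+sV$ are sums over $r$ of exchanges across bond $r$, with amplitudes that depend only on the sites $r-1,\dots,r+2$. Two such terms commute if their bonds are at distance at least 3. The terms of $K+sV$ have norm at most 1. Those of $G$ have norm at most $1/J$, or $n/J$ at an end bond.

Hence the integrand has norm at most $10N/J$ on the ring and $(10N+12n)/J$ on the segment. Moreover $\|e^{-\gamma}N_0\|\le N/J$. With eigenvalues $E_i$ listed in increasing order, Weyl's inequality gives, for all $i=1,\dots,n^N$,

$$
\Big|E_i(H)-E_i\Big(K-\frac{2\sinh\gamma}{n}D+cN_b\Big)\Big|\le\epsilon_N,\qquad
\epsilon_N=\begin{cases}6N/\sinh\gamma&\text{(ring)},\\ 6(N+n)/\sinh\gamma&\text{(segment)}.\end{cases}
\tag{2.7}
$$

It remains to diagonalize $K$. The signs themselves do not behave as free particles, because a move may also reverse the signs of the two adjacent sites. The following coding corrects this.

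Give each digit two *sizes*, $|d|_+=n-d$ and $|d|_-=d$, and put $n_+=n$, $n_-=n-1$. A block of consecutive bonds is *$\pm$short* if

$$
\sum_{\text{block}}|d_r|_\pm\le n_\pm .
\tag{2.8}
$$

A single bond is short in both senses. A site has the sign $\pm$ exactly when its two bonds form a $\pm$short block.

A *run* is a maximal interval of sites with the same sign. Take a run of $k$ sites with sign $\pm$, and let $\nu$ be the least number of $\pm$short blocks into which its $k+1$ bonds can be cut. Parts of short blocks are short, so $\nu$ is obtained greedily: start from either end and always take the longest short block. The *weight* of the run is

$$
\mu=k+1-\nu,\qquad k/2\le\mu\le k .
\tag{2.9}
$$

The lower bound follows by cutting the bonds into pairs.

The *code* $\sigma$ is the binary string obtained by writing $\mu$ ones for each $+$ run and $\mu$ zeros for each $-$ run. It is defined for any finite sequence of digits, using the sites between them, and it is empty for fewer than two digits. On the ring it is defined cyclically when both signs occur. Words with only one sign are annihilated by $K$.

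We denote by $m$ and $p$ the numbers of ones and zeros of the code, and put $L=m+p$. A *corner* is a gap between two unequal neighbouring symbols. The corners correspond, in order, to the walls.

## 3. Solutions in the $sl(2)$ and $sl(3)$ cases

For $n=2$ the digits are 0 and 1, and (2.5) is the dimer move $110\to011$. A $+$ run with $k$ sites has weight $\lfloor(k+1)/2\rfloor$. On the ring, the weight of a $-$ run is the number of its zero digits. So the code replaces each pair $11$ by a single one, discards the unpaired ones and keeps the zeros. This is the known reduction [10,11].

For $n=3$ the weights depend on the colours as well as on the signs. The following is a complete sector of the segment with $N=7$ and $D=8$.

| word | digits | signs of sites $2,\dots,6$ | code |
|---|---|---|---|
| 1231222 | 222200 | $+++--$ | 1100 |
| 1232122 | 221120 | $++-+-$ | 1010 |
| 1223122 | 202220 | $--++-$ | 0110 |
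| 1232212 | 221012 | $++--+$ | 1001 |
| 1223212 | 202112 | $--+-+$ | 0101 |
| 1222312 | 200222 | $---++$ | 0011 |

The number of $+$ signs varies, but the code always has two ones and two zeros, and every move exchanges two neighbouring symbols. Thus $K$ describes two fermions on four sites, with eigenvalues $\pm\sqrt5,\pm1,0,0$.

On the ring a word need not return when its code does. For $N=4$, the words

$$
1123,\ 1213,\ 1231,\ 2131,\ 2311,\ 1312,\ 3112,\ 3121
\tag{3.1}
$$

form a sector with $m=2$ and $p=1$. The moves join them in a cycle of length eight, so the eigenvalues are $2\cos(\pi r/4)$, $r=0,\dots,7$. Two fermions on a ring of three sites have only three states. The general solution must therefore include a boundary condition that depends on the sector.

## 4. Solution in the $sl(n)$ case

**First step: the effect of one move on the code.** Let $U$ be a finite sequence of digits, let $\alpha+\beta\ge n$, and take $\alpha',\beta'$ from (2.5). We show that one of the sequences $Y=U\alpha'$, $U\alpha$, $U$ satisfies

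$$
\sigma(U\alpha\beta)=\sigma(Y)\,1,\qquad \sigma(U\alpha'\beta')=\sigma(Y)\,0,
\tag{4.1}
$$

and that the sites inside $Y$ have the same signs in all three sequences. The proof rests on

$$
|\alpha|_++|\beta|_+=|\alpha'|_+,\qquad |\alpha'|_-+|\beta'|_-=|\alpha|_-,\qquad \alpha'<\alpha .
\tag{4.2}
$$

If $U$ is empty, (4.1) holds with $Y=U$. Otherwise let $\zeta$ be the last digit of $U$. We compute weights greedily from the right and distinguish three cases.

(i) Suppose $\zeta+\alpha'\ge n$, and take $Y=U\alpha'$. Both $Y$ and $U\alpha\beta$ end in a $+$ run, and these runs start at the same site. By (4.2) the pair $\alpha\beta$ has the same size as $\alpha'$, so the greedy cuts coincide. The second run has one more bond, which gives the first equality. In $U\alpha'\beta'$ the last site is a $-$ run of its own, of weight 1. This gives the second equality.

(ii) Suppose $\zeta+\alpha<n$, and take $Y=U\alpha$. Both $Y$ and $U\alpha'\beta'$ end in a $-$ run, starting at the same site. The pair $\alpha'\beta'$ has the same size as $\alpha$, so again the cuts coincide and the weight grows by one. In $U\alpha\beta$ the last site is a $+$ run of its own.

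(iii) Suppose $\zeta+\alpha'<n\le\zeta+\alpha$, and take $Y=U$. The last two sites of $U\alpha\beta$ are $+$. The block $\zeta\alpha\beta$ has size $2n-\zeta-\alpha'>n$, so the first greedy block is $\alpha\beta$. It contributes 1 to the weight. The remaining bonds of the run are those of the final $+$ run of $U$ if $U$ ends in one, and otherwise the single bond $\zeta$, which contributes 0. This gives the first equality. Likewise the last two sites of $U\alpha'\beta'$ are $-$, and the block $\zeta\alpha'\beta'$ has size $\zeta+\alpha\ge n$. The second equality follows in the same way.

Signs and weights are unchanged when a sequence is read backwards. Applying (4.1) to the reversed inverse move, we find that $\sigma(\beta\delta U')=0\,\sigma(Y')$ and $\sigma(\beta'\delta'U')=1\,\sigma(Y')$, for any $U'$ and a suitable $Y'$. The bond $\beta$ is a wall before and after the move, so the code splits there. On the segment the move thus acts as

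$$
\sigma(Y)\,10\,\sigma(Y')\ \to\ \sigma(Y)\,01\,\sigma(Y').
\tag{4.3}
$$

The corners inside $\sigma(Y)$ and $\sigma(Y')$ stay on the same bonds.

On the ring, extend the word periodically and consider a forward move at the wall $r$. The sequence $d_r,\dots,d_{r+N}$ has a code of the form $0\chi1$. The move changes its last two digits and its first two digits, and these pairs are disjoint. Applying (4.1) at the right end and then its mirror image at the left end gives

$$
0\chi1\to0\chi0\to1\chi0 ,
\tag{4.4}
$$

and the corners inside $\chi$ stay on the same bonds. In both geometries we have proved:

**(F)** *A move exchanges the two symbols at the corresponding corner and leaves the other symbols unchanged. This corner, and every corner at distance at least 2 from it, stays on the same bond.*

In particular $m$ and $p$ are conserved.

**Second step: coordinates.** On the segment let $x_1<\dots<x_m$ be the places of the ones in the code, and put $X=\{1\le x_1<\dots<x_m\le L\}$.

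On the ring, take a word with both signs and extend it periodically, so that its code is infinite in both directions. A *frame* consists of a numbering of the places of this code by consecutive integers, together with a labelling of its ones by consecutive integers. Let $x_k$ be the place of the one with label $k$. Then $x_{k+m}=x_k+L$, so a framed word determines a point of

$$
X=\{x\in\mathbb Z^m:\ x_1<\dots<x_m<x_1+L\}.
$$

The group $\mathbb Z^2$ acts freely and transitively on the frames of a word. Its generators act on $X$ by

$$
(\mathcal Rx)_k=x_{k+1},\qquad(\mathcal Sx)_k=x_k+1,\qquad\text{so that}\quad\mathcal R^m=\mathcal S^L\ \text{on }X .
\tag{4.5}
$$

We carry a frame through a move by letting the exchanged symbols occupy the same two places and the displaced one keep its label. By (4.4) this is consistent for all the periodic copies of the wall. It commutes with changes of frame.

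Join two points of $X$ by an edge when they differ by one unit in one coordinate. This graph is connected. By (F), the moves available at a word (framed, on the ring) correspond bijectively to the edges at its point $x$, and forward moves increase a coordinate. Hence every walk in $X$ starting at $x$ lifts to a unique sequence of moves.

**Third step: closed walks lift to closed walks.** Consider first a square $x,x',x'',x'+x''-x$ in $X$, where $x'$ and $x''$ are neighbours of $x$ that differ from it in different coordinates.

The two corners involved are not adjacent. Indeed, adjacent corners share a symbol, so the two steps would displace the same one or fill the same zero. It follows that the two walls are not adjacent either, since adjacent walls enclose a run of one site, which has weight 1.

The two exchanges therefore act on disjoint pairs of sites and commute. By (F), each of them is still the move attached to its corner after the other has been made. Both orders lead to the same word. They also lead to the same frame, since the coordinates agree and the two corners stay on their bonds. So the square lifts to a closed walk.

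Any closed walk reduces to squares by the standard argument for distributive lattices. Let the walk be based at $x^0$. Choose a vertex $x\neq x^0$ of the walk at maximal $\ell^1$ distance from $x^0$. Its two neighbours $x',x''$ along the walk are closer to $x^0$.

If $x'=x''$, delete the two steps. Otherwise $x'+x''-x$ is the coordinatewise median of $x^0,x',x''$. It lies in $X$, because $X$ is closed under coordinatewise minima and maxima, and we replace $x$ by it. Neither operation changes the end point of the lift, and both lower the sum of the distances to $x^0$. After finitely many operations the walk is trivial.

Consequently each connected class of words (framed, on the ring) is mapped bijectively onto $X$, and the map preserves edges and their directions.

**Fourth step: forgetting the frame.** On the ring, let $\Gamma\subset\mathbb Z^2$ be the stabilizer of such a class. Two framed words of the class have the same underlying word exactly when they differ by an element of $\Gamma$. So the sector is $X/\Gamma$. The group $\Gamma$ acts freely on frames, and therefore on $X$.

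The element $\mathcal R^a\mathcal S^b$ shifts $x_1+\dots+x_m$ by $aL+bm$. If this number vanishes, a power of the element acts trivially on $X$, by (4.5). Freeness then forces $a=b=0$. Thus $(a,b)\mapsto aL+bm$ embeds $\Gamma$ in $\mathbb Z$. Finally, $\Gamma$ is not trivial, because the sector is finite and $X$ is infinite.

We have obtained the structure of the sectors.

*For every $n\ge2$, the code maps each sector of the segment bijectively onto the strings with $m$ ones and $p$ zeros. Each sector of the ring is either a single word with only one sign, or it is*

$$
X/\langle\mathcal R^a\mathcal S^b\rangle,\qquad aL+bm>0,\qquad\text{of dimension }\ \frac{aL+bm}{L}\binom Lm .
\tag{4.6}
$$

*In both geometries the moves become the nearest-neighbour hops of $m$ hard-core particles.*

For the dimension, note that $X/\langle\mathcal R\rangle$ has $\binom Lm$ points. The number of points of $X$ with a given $\sum x_k$ is periodic in this sum, with period $\gcd(L,m)$, and the formula follows.

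The integers $a,b$ are found by carrying a frame along the moves and recording its change whenever the word recurs. In the example (3.1) the generator acts on $X$ as $\mathcal S^4$.

**The spectrum.** On the segment, $K$ is the open XX chain [17]. A complete set of eigenvectors in a sector is

$$
\psi(x)=\det\big(\sin k_ix_j\big),\qquad E=2\sum_{i=1}^m\cos k_i,\qquad k_i=\frac{\pi I_i}{L+1},\qquad 1\le I_1<\dots<I_m\le L .
\tag{4.7}
$$

On the ring, the states of a sector are the $\Gamma$-invariant functions on $X$. They form a finite-dimensional space on which $\mathcal R$ acts unitarily. Write an eigenvalue of $\mathcal R$ as $\omega=(-1)^{m-1}e^{i\theta}$, with $0\le\theta<2\pi$.

The functions on $X$ with $\psi(\mathcal Rx)=\omega\psi(x)$ form a space of dimension $\binom Lm$. A basis of it is

$$
\psi(x)=\det\big(e^{\mathrm i k_ix_j}\big),\qquad E=2\sum_{i=1}^m\cos k_i,\qquad k_i=\frac{\theta+2\pi I_i}{L},\qquad 0\le I_1<\dots<I_m<L .
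\tag{4.8}
$$

These determinants vanish when $x_j=x_{j+1}$ or $x_m=x_1+L$. Hence they are eigenvectors of the hopping operator, with the stated $E$. They are also eigenvectors of $\mathcal S$, with eigenvalue $\exp(\mathrm i\sum k_i)$. Those that are $\Gamma$-invariant therefore form a basis of the sector. They are selected by the single linear condition

$$
a\big(\theta+\pi(m-1)\big)+b\sum_{i=1}^mk_i\in2\pi\mathbb Z .
\tag{4.9}
$$

The coefficient of $\theta$ is $(aL+bm)/L\ne0$, so all the $k_i$ are rational multiples of $\pi$.

Combining this with (2.7) gives the main result.

*For every $n\ge2$, $N\ge4$ and $\gamma>0$, the $n^N$ eigenvalues of $H$, counted with multiplicity, are in bijection with the pairs formed by a sector and a set of momenta satisfying (4.7) on the segment, or (4.8)–(4.9) on the ring, in such a way that*

$$
\Big|\,E-cN_b+\frac{2\sinh\gamma}{n}D-2\sum_{i}\cos k_i\,\Big|\le\epsilon_N .
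\tag{4.10}
$$

*A word with only one sign contributes one eigenvalue, for which the sum is omitted.*

## 5. A family of integrable chains

The coding preserves the direction and the number of the available moves, so it solves more than $K$. Let $K_\to$ and $K_\leftarrow$ be the sums of the forward and backward moves, and let $W$ count the walls. On the ring, consider the four-site hamiltonian

$$
K(\xi,\eta,\Delta)=\xi K_\to+\eta K_\leftarrow+\Delta W .
\tag{5.1}
$$

For $n=2$ and $\xi=\eta$ it is the hard rod deformed XXZ chain [12]. For $\xi,\eta>0$ and $\Delta=-(\xi+\eta)/2$ it generates an $n$-colour exclusion process that conserves the number of ascents.

By (4.6), in every sector (5.1) is the asymmetric spin $1/2$ XXZ hamiltonian on $X/\Gamma$. Decompose the sector under $\mathcal R$ and $\mathcal S$, with eigenvalues $\omega$ and $\Omega$. It becomes the direct sum of those blocks of the XXZ ring of length $L$, with $m$ particles, twist $\omega$ and translation eigenvalue $\Omega$, for which $\omega^a\Omega^b=1$.

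The coordinate Bethe ansatz of that chain [18] now applies. Its contact condition is $\xi\psi(x,x)+\eta\psi(x+1,x+1)+2\Delta\psi(x,x+1)=0$, and it gives

$$
z_i^L=\omega\prod_{j\ne i}\Big(-\frac{\xi+\eta z_iz_j+2\Delta z_i}{\xi+\eta z_iz_j+2\Delta z_j}\Big),\qquad
\omega^a\Big(\prod_iz_i\Big)^b=1,\qquad
E=\sum_i\Big(\frac{\xi}{z_i}+\eta z_i+2\Delta\Big).
\tag{5.2}
$$

There is only one level of roots, whatever the value of $n$.

The family also has local conserved charges, although the coding is not local. Take $\xi\eta\ne0$, and let $Q$ be one of the commuting local charges of the spin $1/2$ chain [19]. Its density acts on some number $\ell$ of consecutive spins and conserves the number of ones. After subtracting multiples of the numbers of ones and of zeros, we may assume that the density annihilates both constant strings. Then $Q$ is a linear combination of operations that replace a non-constant substring of length $\ell$ by another one.

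For $L\ge\ell$ this operator acts on $X$ and commutes with $\mathcal R$ and $\mathcal S$, so it acts on each sector. We let it vanish on words with only one sign. The commutation relations among the charges are identities between local densities. They hold on $X$ as soon as $L$ exceeds the ranges involved, and $L\ge N/2$ by (2.9).

To see that $Q$ is local on words, attach each substring to its first corner, that is, to a wall $r$. Prolonging a run does not lower its weight. By (2.9), the $\ell$ symbols on either side of this corner are then determined by the colours within distance $2\ell+2$ of $r$.

The replacement is a product of at most $\ell^2$ moves inside the substring. Again by (2.9), the first of them occurs within $2\ell$ sites of $r$, and each of the others within $2\ell$ sites of the preceding one. So $Q$ is a sum of translates of an operator whose range is bounded in terms of $\ell$ alone. The whole commuting hierarchy of the XXZ chain thus becomes a local commuting hierarchy of (5.1).

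## 6. Multiplicities and free energy

Each sector of the segment contains exactly one *sorted* word, with code $1\dots10\dots0$. Its signs are $+\dots+-\dots-$. Counting sectors thus reduces to counting runs.

The greedy rule can be carried out by a finite matrix $M_\pm(y)$. Its states are pairs $(i,j)$ with $i\le j\le n_\pm$, where $i$ is the size of the last digit and $j$ is the size of the current block. For each digit $d$, of size $i'=|d|_\pm$, there is an entry

* $y\,t^d$ from $(i,j)$ to $(i',j+i')$, if $j+i'\le n_\pm$;
* $t^d$ from $(i,j)$ to $(i',i')$, if $i+i'\le n_\pm<j+i'$.

All other entries vanish. A path of $k$ steps starting at $(|d|_\pm,|d|_\pm)$ describes a run of $k$ sites with first digit $d$, and it carries the factor $y^\mu$.

Let $f_\pm(d;y)$ be the sum of the entries of $(1-zM_\pm(y))^{-1}$ in the row of this initial state. The two runs of a sorted word share one bond. Reading both of them outwards from that bond gives

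$$
\sum_{N\ge2}\ \sum_{\text{sectors}}z^{N-2}\,t^D u^mv^p=n\sum_{d=0}^{n-1}t^d\,f_+(d;u)\,f_-(d;v).
\tag{6.1}
$$

The factor $n$ is the choice of the first colour. Together with (4.7), this rational function determines the joint spectrum of $D$ and $K$ on the segment, with all multiplicities.

Two growth rates can be given in closed form. Let $C_-$ be the symmetric matrix with entry 1 when $d+d'<n$ and 0 otherwise, and let $C_+$ be its complement. The number of sectors is $n$ times the sum of all entries of $\sum_{k=0}^{N-2} C_+^kC_-^{N-2-k}$. The positive vector $\sin\frac{(n-d)\pi}{2n+1}$ is an eigenvector of $C_-$, with eigenvalue

$$
\lambda_n=\frac{1}{2\sin\frac{\pi}{4n+2}} .
\tag{6.2}
$$

The substitution $d\to n-1-d$ shows that $\|C_+\|=\lambda_{n-1}<\lambda_n$. So *the number of sectors lies between two constant multiples of $\lambda_n^N$.*

Next, a $+$short block has at most $n$ bonds. For a sorted word this gives $\frac{n}{n-1}m+p\le N-1$. Equality holds for the digit sequences $(n-1,\dots,n-1,0,\dots,0)$ whose first part has a length divisible by $n$. Define $\kappa_n>1$ by

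$$
\kappa_n^{-n/(n-1)}+\kappa_n^{-1}=1 .
\tag{6.3}
$$

The binomial theorem gives $\binom Lm\le\kappa_n^{N-1}$, and Stirling's formula shows that the sequences just described attain this bound up to a power of $N$. So *the largest sector has dimension $\kappa_n^{N+o(N)}$.* Since $\kappa_n<2$, it is an exponentially small part of the space.

We now compute $Z_N=\operatorname{tr}\big(t^De^{-K/T}\big)$, for $t>0$ and a temperature $T>0$. The exponents $D\log t-K/T$ of the ring and of the segment differ by an operator of bounded norm, so it suffices to treat the segment. Put

$$
\varphi(y)=\frac1\pi\int_0^\pi\log\big(1+ye^{-2\cos k/T}\big)\,dk,\qquad u=\frac{e^{\varphi(y)}}{y},\qquad v=e^{\varphi(y)} .
\tag{6.4}
$$

Let $\Lambda_\pm(y)>0$ be the spectral radius of $M_\pm(y)$. Every state is initial or one step from an initial state. Hence the sum of $t^Dy^\mu$ over the runs of $k$ sites is $\Lambda_\pm(y)^ke^{o(k)}$. Because $\mu\ge k/2$, the continuous functions $\Lambda_\pm$ are strictly increasing and unbounded.

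As $y$ goes from $0$ to $\infty$, $u$ decreases from $\infty$ to 1 and $v$ increases from 1 to $\infty$. So there is a unique $y$ with $\Lambda_+(u)=\Lambda_-(v)$. We fix it and denote the common value by $\Lambda$.

By (4.7), a sector contributes $t^DZ_{L,m}$ to $Z_N$, where $Z_{L,m}$ is the coefficient of $y^m$ in

$$
\Pi_L(y)=\prod_{I=1}^L\Big(1+ye^{-2\cos(\pi I/(L+1))/T}\Big)=e^{L\varphi(y)+O(1)} .
$$

Thus $Z_{L,m}\le\text{const}\cdot u^mv^p$, and (6.1) gives $Z_N\le\Lambda^Ne^{o(N)}$.

For the lower bound, observe that $y^mZ_{L,m}/\Pi_L(y)$ is the distribution of a sum of $L$ independent Bernoulli variables. Its mean is $\rho L+O(1)$, with $\rho=y\varphi'(y)\in(0,1)$, and its variance is at most $L/4$. By Chebyshev's inequality it is at least $\text{const}/\sqrt L$ at some $m=\rho L+O(\sqrt L)$. The ratio $Z_{L,m+1}/Z_{L,m}$ is within a factor $e^{2/T}$ of $(L-m)/(m+1)$. For $m/L$ near $\rho$ it follows that

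$$
Z_{L,m}\ge u^mv^p\exp\Big(-O\big(|m-\rho L|+\sqrt L\,\big)\Big).
$$

We need enough sectors with $m/L$ near $\rho$. Fix a large $\ell$. Among the $+$ runs of $\ell$ sites, those of some single weight $m_\ell\in[\ell/2,\ell]$ contribute $\Lambda^\ell e^{o(\ell)}$ to the sum of $t^Du^\mu$. The same holds for the $-$ runs and $t^Dv^\mu$, with some weight $p_\ell$.

Concatenate the digits of $g$ such $+$ runs, each followed by the digit $n-1$, and then those of $g'$ such $-$ runs, each preceded by the digit 0. Fill the remaining $O(\ell)$ bonds with zeros. The result is sorted, since all the digits of a $+$ run are nonzero.

Each junction alters the weights by $O(1)$. So $m=gm_\ell$ and $p=g'p_\ell$, up to errors $O(N/\ell+\ell)$. We can choose $g$ and $g'$ so that $m-\rho L=O(N/\ell+\ell)$. These sectors contribute at least $\Lambda^N\exp\big(-N\,o_\ell(1)-o(N)\big)$ to $Z_N$. Letting $N\to\infty$ and then $\ell\to\infty$, we obtain, for the ring and for the segment,

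$$
\lim_{N\to\infty}\frac1N\log\operatorname{tr}\big(t^De^{-K/T}\big)=\log\Lambda,\qquad\Lambda=\Lambda_+(u)=\Lambda_-(v).
\tag{6.5}
$$

By (2.7), the choice $t=\exp(2\sinh\gamma/(nT))$ gives the free energy per site of $H$ as $c-T\log\Lambda$, with an error at most $6/\sinh\gamma$ at every temperature.

For $n=2$ the conditions in (6.5) read $\Lambda^2=ut^2=v(\Lambda+t)$. For $n=3$, $z=1/\Lambda$ is the smallest positive root of each of

$$
\begin{aligned}
&1-2ut^3z^2-u^2t^6z^3+u^2t^6(1-t)z^4=0,\\
&(1-vz)^2-vt^2z^2(2-vz)+v^2t^3(t-1)z^4=0 .
\end{aligned}
\tag{6.6}
$$

As a check, at $T=\infty$ eq. (6.4) reduces to $1/u+1/v=1$. Then (6.6) is solved by $u=\Lambda^2/(t^3(t+2))$, $v=\Lambda^2/(1+2t+3t^2)$ and $\Lambda=1+t+t^2$. This is the value that must come from summing freely over the digits.

In conclusion, at large anisotropy the nested structure of the $U_q(\widehat{sl(n)})$ chain enters the energy only through a few integers attached to each sector, and the remaining dynamics is that of one species of free fermions. The results for $K$ and for the family (5.1) are exact. For $H$ at finite $\gamma$ they hold up to the error (2.7), which at fixed $N$ determines the terms of order $e^{\gamma}$ and of order 1 in every eigenvalue. On the ring, the integers $a,b$ are given by a finite procedure, and we have not found a closed formula for them.
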